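\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wX}{\widetilde X}

\title{Cocycle expansion of Bernoulli shifts and Gromov hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fundamental group of a closed $n$-manifold is Gromov hyperbolic if and only if its Bernoulli shift is a cocycle expander in dimension $n-2$. For aspherical manifolds, expansion then holds in every dimension up to $n-2$. More generally, in every dimension and for all coefficients, a linear isoperimetric inequality in the universal cover of a finite complex is equivalent to expansion of the Bernoulli shift.
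\end{abstract}

\maketitle

\section{Introduction}

Coboundary expansion, introduced by Linial--Meshulam \cite{LM}, Gromov \cite{Gro} and Dotterrer--Kahle \cite{DK}, asks that a cochain with small coboundary be close to a coboundary in the Hamming norm. Cocycle expansion asks only that it be close to a cocycle. Cosystolic expansion adds to the latter the requirement that small cocycles be coboundaries. See \cite{Lub} for a survey and \cite{EK} for examples of bounded degree.

Kielak and Nowak \cite{KN} found that for manifolds such expansion has geometric consequences. If a residual chain of finite covers of a closed $n$-manifold is an $(n-2)$-cocycle expander, then the fundamental group is hyperbolic. Their work leaves two questions. The first is when expansion actually occurs, and in particular whether hyperbolicity produces any. The second, which they raise explicitly, is how to characterize linear isoperimetric inequalities in dimensions other than $1$.

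Expansion of a chain of covers is a property of the actions of $G=\pi_1(X)$ on finite sets, and it makes sense for every probability-measure-preserving (p.m.p.) action of $G$. This point of view is due to Gohla--Thom \cite{GT}. Cochains become measurable equivariant families of cochains on the universal cover $\wX$, and the Hamming norm becomes the density of the support. An expanding residual chain of normal covers gives an expanding free action, on the inverse limit of the deck groups. Another free action, which every group has, is the Bernoulli shift $G\curvearrowright[0,1]^G$. Its cochains are the factors of i.i.d.\ labels. We show that for this action the theorem of Kielak and Nowak becomes an equivalence.

\begin{theorem}\label{main}
Let $X$ be a closed connected triangulated $n$-manifold with $n\geqslant 2$, let $G=\pi_1(X)$, and let $\A$ be a non-trivial abelian group of coefficients. The following are equivalent.
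\begin{enumerate}
\item $G$ is Gromov hyperbolic.
\item Some essentially free p.m.p.\ action of $G$ is an $(n-2)$-cocycle expander.
\item The Bernoulli shift of $G$ is an $(n-2)$-cocycle expander.
\end{enumerate}
If these hold and $X$ is aspherical, then the Bernoulli shift is a $k$-cosystolic expander for every $k\leqslant n-2$.
\end{theorem}

The range is optimal, since no free action of an infinite $G$ expands in dimension $n-1$. So every closed negatively curved manifold, and in particular every closed hyperbolic $3$-manifold, has an action that expands in all the dimensions in which this is possible. The constants do not depend on $\A$.

Theorem \ref{main} comes from a general principle, which makes no assumption on the group. We write $|u|$ for the cardinality of the support of $u$.

\begin{theorem}\label{transfer}
Let $X$ be a connected CW-complex with finitely many cells in each dimension, and let $G=\pi_1(X)$. Let $D$ be the boundary or the coboundary operator of $\wX$ in some dimension, with coefficients in $\A$. The following are equivalent.
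\begin{enumerate}
\item $D$ satisfies a linear isoperimetric inequality: there is $\kappa$ such that for every finitely supported $u$ there is a finitely supported $u'$ with $Du'=Du$ and $|u'|\leqslant\kappa|Du|$.
\item $D$ is expanding over some essentially free p.m.p.\ action of $G$.
\item $D$ is expanding over the Bernoulli shift of $G$.
\end{enumerate}
\end{theorem}

We prove this for arbitrary matrices over $\ZZ G$. For the coboundary operator on $0$-cochains it recovers the classical fact that the Bernoulli shift of an infinite finitely generated group has a positive Cheeger constant exactly when the group is non-amenable \cite{LR,JS}. The implication (2)$\Rightarrow$(1) adapts the locality argument of \cite{KN}. The new implication is (1)$\Rightarrow$(3). Its difficulty is that a cochain with very sparse coboundary may itself be dense, and an inequality for finitely supported cochains says nothing directly about such a cochain.

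For locally symmetric spaces we obtain the exact range of expansion.

\begin{corollary}\label{symmetric}
Let $X$ be a closed, smoothly triangulated, locally symmetric manifold of non-compact type, of dimension $n$ and rank $r$. For $0\leqslant k\leqslant n-1$, the Bernoulli shift of $\pi_1(X)$ is a $k$-cocycle expander if and only if $k\leqslant n-r-1$. In that range it is a $k$-cosystolic expander.
\end{corollary}

For quotients of $\mathrm{SL}_m(\RR)/\mathrm{SO}_m$ this range is $k<m(m-1)/2$. For comparison, the related waist inequalities for finite covers are proved in codimension $2$ under property (T) by Bader--Sauer \cite{BS}, and in codimensions up to $m/8$ for these quotients by Fr\k{a}czyk--Lowe \cite{FL}.

Applied to boundary operators, Theorem \ref{transfer} characterizes linear isoperimetric inequalities in every dimension in terms of dynamics. For groups with Yu's property A there is also a geometric characterization, by a version of Dehn's algorithm.

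\begin{theorem}\label{dehn}
Let $X$ be an aspherical CW-complex with finitely many cells in each dimension, and suppose that $\pi_1(X)$ has property A. For $j\geqslant1$ the following are equivalent, with coefficients in $\A$.
\begin{enumerate}
\item $\wX$ satisfies a linear isoperimetric inequality for $j$-cycles.
\item The same holds in every dimension at least $j$.
\item There is $R$ such that for every finite $j$-cycle $z\neq0$ there is a $(j+1)$-chain $u$ with support of diameter at most $R$ and with $|z-\partial u|<|z|$.
\end{enumerate}
\end{theorem}

We stress that our positive results concern the Bernoulli shift and not finite covers. In particular, we do not decide whether a closed hyperbolic $3$-manifold has a residual chain of covers that is a $1$-cocycle expander over $\ZZ/2$.

The proof of Theorem \ref{transfer} builds on two existing ideas. The first is that sparse factor of i.i.d.\ sets nearly fall apart into finite pieces. This is a quantitative form of a theorem of Chifan--Ioana \cite{CI}. It was proved for free groups by Cs\'oka--Mester--Pete \cite{CMP} and for exact groups by Fr\k{a}czyk \cite{Fra}; see also \cite{MH}. We need a version for all groups that also records which labels are responsible for each piece. We prove it by revealing the labels in a random order, as in the entropy inequalities of \cite{CHV}. The second idea is to move continuously from the labels to an independent copy of them, as in Popa's malleability \cite{Pop} and in the overlap gap argument of Gamarnik--Sudan \cite{GS}. The absorption argument in Theorem \ref{dehn} is close to that of Peteranderl \cite{Pet} for Hadamard spaces.

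\section{Cocycle expansion of actions}

We fix a non-trivial abelian group $\A$ and a countable group $G$. Let $V$ and $W$ be free $G$-sets with finitely many orbits, and let $\bar V$ and $\bar W$ be sets of orbit representatives. A \emph{convolution operator} is a $G$-invariant integer matrix $D=(D(y,v))_{y\in W,v\in V}$ with finitely many non-zero entries in each row. It defines a map $\A^V\to\A^W$. We put
\[
\st(y)=\{v\in V: D(y,v)\neq0\},
\]
and we let $N\geqslant1$ bound the number of non-zero entries in every row and every column. The boundary and coboundary operators of $\wX$ are examples, $V$ and $W$ being sets of cells.

We say that $D$ satisfies a \emph{linear isoperimetric inequality with constant $\kappa$} if condition (1) of Theorem \ref{transfer} holds. When $D$ is the boundary operator from $(j+1)$-chains to $j$-chains, we speak of a linear isoperimetric inequality for $\wX$ \emph{in dimension $j$}.

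Let $G\curvearrowright(\Omega,\mu)$ be a p.m.p.\ action on a standard probability space. Let $L(\Omega,V)$ be the group of equivariant maps $c\colon\Omega\to\A^V$, modulo null sets, such that every coordinate $\omega\mapsto c(\omega)(v)$ is measurable and takes countably many values. We usually suppress $\omega$. The Hamming norm is
\[
\|c\|=\sum_{v\in\bar V}\mu\{c(v)\neq0\}.
\]
We will often use \emph{mass transport}: a non-negative $G$-invariant function on a product of two free $G$-sets has the same sum whether the first or the second variable is restricted to orbit representatives. It gives, for instance, $\|Dc\|\leqslant N\|c\|$. If $\sum_i\|c_i\|<\infty$, then by the Borel--Cantelli lemma the sum $\sum_ic_i$ is almost surely finite in each coordinate. It therefore defines an element of $L(\Omega,V)$, to which $D$ can be applied term by term.

We write
\[
\rho(c)=\inf\{\|c-z\| : z\in L(\Omega,V),\ Dz=0\}.
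\]
This function is $1$-Lipschitz. The operator $D$ is \emph{expanding over $\Omega$} with constant $\lambda>0$ if
\[
\|Dc\|\geqslant\lambda\,\rho(c)\quad\text{for all }c\in L(\Omega,V).
\]
For $G=\pi_1(X)$, the action is a \emph{$k$-cocycle expander} if the coboundary operator on $k$-cochains of $\wX$ is expanding over $\Omega$. It is a \emph{$k$-cosystolic expander} if, in addition, every measurable $k$-cocycle of sufficiently small norm is the coboundary of a measurable cochain. For $k=0$ this means that the cocycle vanishes.

When $\Omega=G/H$ is finite, measurable cochains are cochains on $H\backslash\wX$, and $\|\cdot\|$ is the usual Hamming norm divided by the index. So we recover the definition in \cite{KN}. Suppose that a residual chain of normal subgroups $H_i$ gives $k$-cocycle expanders with a common constant. Then the free action on $\varprojlim G/H_i$ is a $k$-cocycle expander, because cochains pulled back from the finite covers are dense.

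We realize the Bernoulli shift as
\[
\Omega_G=\{0,1\}^{G\times\NN}
\]
with the uniform product measure, where $G$ acts on the first factor of the index set. This action is essentially free. The \emph{$j$-th column} is the set $G\times\{j\}$. A \emph{cylinder} is an event $B$ that depends on finitely many bits, and $\dep(B)\subseteq G\times\NN$ is the set of bits on which it depends. An element of $L(\Omega_G,V)$ is \emph{local} if each of its coordinates depends on finitely many bits. Local elements are dense. Each of them involves only finitely many columns, so the remaining columns supply, equivariantly, any further independent labels that we need.

\section{Locality and transfer of expansion}

In this section $D$ is an arbitrary convolution operator.

\subsection{Lifting to the universal cover}

\begin{proposition}\label{lifting}
If $D$ is expanding with constant $\lambda$ over an essentially free action, then it satisfies a linear isoperimetric inequality with constant $1/\lambda$.
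\end{proposition}

\begin{proof}
Let $u$ be finitely supported with $z=Du\neq0$, and let $m$ be the least integer greater than $|z|/\lambda$. Consider the bipartite graph on $V\sqcup W$ that joins each $y$ to the points of $\st(y)$. Let $T$ be the $2m$-neighbourhood of $\supp z$ in this graph. By freeness there is a set $B\subseteq\Omega$ of positive measure such that $B\cap hB=\emptyset$ whenever $h\neq1$ and $hT\cap T\neq\emptyset$. For each $\omega$, the translates $gT$ with $g^{-1}\omega\in B$ are then pairwise disjoint. Put
\[
c(\omega)=\sum_{g\,:\,g^{-1}\omega\in B}gu .
\]
We have $\|Dc\|=\mu(B)|z|$, so there is $c'$ with $Dc'=Dc$ and $\|c'\|<m\mu(B)$. By mass transport and disjointness,
\[
\int_B\#\big(T\cap\supp c'(\omega)\big)\,d\mu(\omega)\leqslant\|c'\|.
\]
Hence we can fix $\omega\in B$ such that $T$ contains fewer than $m$ points of $\supp c'(\omega)$, and $Dc'(\omega)$ agrees with $z$ on $T\cap W$.

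Let $\Sigma$ consist of the points of $V$ that are joined to $\supp z$ by a path all of whose vertices in $V$ belong to $\supp c'(\omega)$. A simple path of this kind has fewer than $m$ vertices in $V$, since otherwise its first $m$ such vertices would lie in $T$. So $\Sigma$ and its neighbours lie in $T$, and $\#\Sigma\leqslant m-1\leqslant|z|/\lambda$. Let $u'$ be the restriction of $c'(\omega)$ to $\Sigma$. If $y$ lies in $\supp z$ or is adjacent to $\Sigma$, then $u'$ and $c'(\omega)$ agree on $\st(y)$, and so $Du'(y)=z(y)$. For all other $y$ both sides vanish.
\end{proof}

\subsection{Anchors}

We will attach to every rare event one of the bits on which it depends. This will be done so that two rare events occurring together usually select the same bit. We first recall a standard coupling; compare \cite{KT}.

\begin{lemma}\label{coupling}
Let $I$ be a countable set and let $(e_i)_{i\in I}$ be independent exponential random variables of mean $1$. For a finitely supported probability vector $\pi$ on $I$, let $a(\pi)\in\supp\pi$ be the index minimizing $e_i/\pi(i)$. Then $a(\pi)\neq a(\pi')$ with probability at most $\|\pi-\pi'\|_1$.
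\end{lemma}

\begin{proof}
For $i$ in both supports, the probability that $a(\pi)=a(\pi')=i$ equals
\[
\Big(\sum_j\max\Big\{\frac{\pi(j)}{\pi(i)},\frac{\pi'(j)}{\pi'(i)}\Big\}\Big)^{-1}
\geqslant\frac{\min\{\pi(i),\pi'(i)\}}{\sum_j\max\{\pi(j),\pi'(j)\}}.
\]
Summing over $i$ gives at least $(1-t)/(1+t)\geqslant1-2t$, where $2t=\|\pi-\pi'\|_1$.
\end{proof}

For $0<s\leqslant e^{-2}$ put
\[
\theta(s)=\frac{13}{\sqrt{\log(1/s)}}.
\]
This function is increasing and tends to $0$ with $s$. We set $\theta(0)=0$.

\begin{proposition}[Anchors]\label{anchors}
Fix $m\in\NN$. To every cylinder $B\subseteq\Omega_G$ that involves only the first $m$ columns and has $0<\mu(B)<1$, one can assign a measurable map $a_B\colon B\to\dep(B)$ such that $a_{gB}(g\omega)=g\,a_B(\omega)$ and
\[
\mu\{\omega\in B\cap B' : a_B(\omega)\neq a_{B'}(\omega)\}\leqslant\theta(s)\,s
\]
whenever $\mu(B),\mu(B')\leqslant s\leqslant e^{-2}$.
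\end{proposition}

\begin{proof}
Let $I=G\times\{1,\dots,m\}$. From the other columns we build, equivariantly, independent uniform variables $t_i$ and exponential variables $e_i$ for $i\in I$. We order $I$ by the values $t_i$. All the estimates below hold for each fixed order.

Let $\mu_B$ be $\mu$ conditioned on $B$. For $\omega\in B$ and $i\in I$, let $p_B(i)$ be the conditional probability under $\mu_B$ that the bit $i$ has the value $\omega(i)$, given that the earlier bits in $\dep(B)$ agree with those of $\omega$. Conditioning on further earlier bits would not change this number. Put
\[
\xi_B(i)=2p_B(i)-1.
\]
The vector $\xi_B\in\ell^2(I)$ is supported in $\dep(B)$. The product of the $p_B(i)$ over $\dep(B)$ is the $\mu_B$-probability of the observed string, and so
\begin{equation}\label{product}
\prod_i\big(1+\xi_B(i)\big)=\frac1{\mu(B)}.
\end{equation}
In particular $\xi_B\neq0$. We define $\pi_B(i)=\xi_B(i)^2/\|\xi_B\|_2^2$ and $a_B=a(\pi_B)$. This is equivariant. Set $\ell=\frac12\log(1/s)\geqslant1$.

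We first show that $\xi_B$ is usually long. Under $\mu_B$, the earlier bits determine $b=|\xi_B(i)|$, and $\xi_B(i)=\pm b$ with conditional probabilities $(1\pm b)/2$. So the variables $\xi_B(i)-\xi_B(i)^2$ are martingale differences, with conditional variances at most $b^2$. Let $M$ be their sum over those $i$ for which $\sum_{j\leqslant i}\xi_B(j)^2\leqslant\ell$. This condition depends only on the earlier bits, so the second moment of $M$ is at most $\ell$. If $\|\xi_B\|_2^2\leqslant\ell$, then \eqref{product} and the inequality $x\geqslant\log(1+x)$ give $M\geqslant2\ell-\ell=\ell$. By Chebyshev's inequality,
\begin{equation}\label{long}
\mu\{\omega\in B:\|\xi_B\|_2^2\leqslant\ell\}\leqslant s/\ell .
\end{equation}

Next we show that $\xi_B$ and $\xi_{B'}$ are usually close on $C=B\cap B'$, which we may assume to be non-empty. The relative entropy of $\mu_C$ with respect to $\mu_B$ is $\log(\mu(B)/\mu(C))$. By the chain rule, it is the sum over $i$ of the $\mu_C$-expected relative entropies of the conditional laws of the bit $i$. By Pinsker's inequality, the $i$-th of these is at least $\frac12(\xi_C(i)-\xi_B(i))^2$. Therefore
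\[
\int_C\|\xi_C-\xi_B\|_2^2\,d\mu\leqslant2\mu(C)\log\frac{\mu(B)}{\mu(C)}\leqslant\frac2e\,\mu(B)\leqslant s .
\]
The same holds for $B'$. The triangle and Cauchy--Schwarz inequalities now give
\begin{equation}\label{close}
\int_C\|\xi_B-\xi_{B'}\|_2\,d\mu\leqslant2s .
\end{equation}

Finally,
\[
\|\pi_B-\pi_{B'}\|_1\leqslant2\,\Big\|\frac{\xi_B}{\|\xi_B\|_2}-\frac{\xi_{B'}}{\|\xi_{B'}\|_2}\Big\|_2\leqslant\frac{4\|\xi_B-\xi_{B'}\|_2}{\|\xi_B\|_2}.
\]
By Lemma \ref{coupling}, \eqref{long} and \eqref{close}, the anchors differ on a subset of $C$ of measure at most
\[
\frac s\ell+\frac{8s}{\sqrt\ell}\leqslant\frac{9s}{\sqrt\ell}\leqslant\theta(s)\,s.\qedhere
\]
\end{proof}

\subsection{Sparse cochains}

For the rest of this section we work over $\Omega_G$, and we assume that $D$ satisfies a linear isoperimetric inequality with constant $\kappa$. Put $Q=\#\bar W\cdot(N+2)^3$.

We say that a convolution operator $E$ with target $\A^V$ \emph{resolves} $D$ if it satisfies a linear isoperimetric inequality, and if it maps the finitely supported functions onto the group of finitely supported elements of $\ker D$. When such an $E$ is given, we enlarge $\kappa$ so that it is at least $1$ and serves for both operators.

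\begin{lemma}\label{cutting}
Let $u\in L(\Omega_G,V)$ be local with $\|u\|\leqslant e^{-2}$, and put
\[
\beta=\kappa\|Du\|+\kappa Q\,\theta(\|u\|)\,\|u\|.
\]
There is $u'\in L(\Omega_G,V)$ with $Du'=Du$ and $\|u'\|\leqslant\beta$. If $E$ resolves $D$, then moreover $u-u'=Eb$ for a measurable $b$ with $\|b\|\leqslant\kappa(\|u\|+\beta)$.
\end{lemma}

\begin{proof}
Let $u$ involve only the first $m$ columns. The events $B_v=\{u(v)\neq0\}$ are cylinders of measure at most $\|u\|$. For $v\in\supp u$, call $a_{B_v}$ the anchor of $v$. For $i\in G\times\{1,\dots,m\}$, let $u_i$ be the restriction of $u$ to the points with anchor $i$. Only finitely many $v$ satisfy $i\in\dep(B_v)$, so $u_i$ is finitely supported and takes finitely many values as $\omega$ varies.

Call $y\in W$ \emph{split} if two points of $\st(y)\cap\supp u$ have different anchors. By Proposition \ref{anchors}, this has probability at most $N^2\theta(\|u\|)\|u\|$. If $y$ is not split, then at most one of the values $Du_i(y)$ is non-zero, and it equals $Du(y)$. If $y$ is split, at most $N$ of them are non-zero. Mass transport gives
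\[
\sum_{j=1}^m\EE\,|Du_{(1,j)}|=\sum_{y\in\bar W}\EE\,\#\{i:Du_i(y)\neq0\}\leqslant\|Du\|+Q\,\theta(\|u\|)\|u\|.
\]
For $i=(1,j)$ and for each of the finitely many values of $u_i$, choose a finitely supported $u_i'$ with $Du_i'=Du_i$ and $|u_i'|\leqslant\kappa|Du_i|$. Extend this choice to all $i$ by equivariance. The sum $u'=\sum_iu_i'$ is locally finite, $Du'=Du$, and
\[
\|u'\|\leqslant\sum_{j=1}^m\EE\,|u'_{(1,j)}|\leqslant\beta .
\]

If $E$ resolves $D$, choose in the same way $b_i$ with $Eb_i=u_i-u_i'$ and $|b_i|\leqslant\kappa(|u_i|+|u_i'|)$. Then $b=\sum_ib_i$ has the required properties.
\end{proof}

\begin{corollary}\label{gap}
For every $\varepsilon>0$ there is $\delta>0$ such that every $w\in L(\Omega_G,V)$ with $\rho(w)<\delta$ satisfies
\[
\rho(w)\leqslant(1+\varepsilon)\,\kappa\|Dw\|.
\]
\end{corollary}

\begin{proof}
Lemma \ref{cutting} gives $\rho(u)\leqslant\kappa\|Du\|+\kappa Q\theta(\|u\|)\|u\|$ for local $u$ of norm at most $e^{-2}$. By density, this holds for all $u$ of norm less than $e^{-2}$. Apply it to elements $u\in w+\ker D$ whose norms tend to $\rho(w)$. We obtain
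\[
\rho(w)\leqslant\kappa\|Dw\|+\kappa Q\,\theta(\rho(w))\,\rho(w).
\]
It suffices to choose $\delta\leqslant e^{-2}$ with $\kappa Q\theta(\delta)\leqslant\varepsilon/(1+\varepsilon)$.
\end{proof}

\begin{corollary}\label{cosystole}
If $E$ resolves $D$, then every $c\in L(\Omega_G,V)$ with $Dc=0$ and $\|c\|$ sufficiently small equals $Eb$ for some measurable $b$.
\end{corollary}

\begin{proof}
Let $c\neq0$ satisfy $2\|c\|\leqslant e^{-2}$ and $\kappa Q\theta(2\|c\|)\leqslant1/8$. Choose a local $u$ with $\|c-u\|\leqslant\|c\|/(8\kappa N)$. Then $\|u\|\leqslant2\|c\|$ and $\kappa\|Du\|\leqslant\|c\|/8$, so in Lemma \ref{cutting} we have $\beta\leqslant\frac38\|c\|$. The lemma gives $b_1$ with $\|b_1\|\leqslant3\kappa\|c\|$ such that
\[
c-Eb_1=(c-u)+u'
\]
has norm at most $\|c\|/2$. This element again lies in $\ker D$. Repeating the step produces a summable sequence $(b_i)$ with $c=E\sum_ib_i$.
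\end{proof}

\subsection{Interpolation}

It remains to treat those $w$ for which $Dw$ is small while $\rho(w)$ is not yet known to be small. We will compare $w$ with an independent copy of itself, and then use anchors to tell the two copies apart. We may assume that $\kappa\geqslant1$.

\begin{proposition}\label{step}
There is $s_0>0$ with the following property. If $w$ is local and $0<\|Dw\|\leqslant s_0$, then there is $u_1\in L(\Omega_G,V)$ with
\[
\|u_1\|\leqslant5\kappa\|Dw\|\quad\text{and}\quad\|D(w-u_1)\|\leqslant\tfrac14\|Dw\|.
\]
\end{proposition}

\begin{proof}
Let $\delta\leqslant e^{-2}$ be given by Corollary \ref{gap} for $\varepsilon=1$. Choose $s_0$ such that
\[
5\kappa s_0\leqslant\delta\quad\text{and}\quad5\kappa Q\,\theta(5\kappa s_0)\leqslant\tfrac18.
\]
Write $s=\|Dw\|$, and let $w$ involve only the first $m$ columns.

From the columns beyond the first $2m$ we build, equivariantly, independent uniform variables $U_g\in(0,1)$ for $g\in G$. For $t\in[0,1]$, $g\in G$ and $j\leqslant m$, set
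\[
\omega^t(g,j)=\begin{cases}\omega(g,j+m)&\text{if }U_g<t,\\ \omega(g,j)&\text{otherwise,}\end{cases}
\]
and let $w_t(\omega)=w(\omega^t)$. For each $t$ the bits of $\omega^t$ are independent and fair, so $\|Dw_t\|=s$. Since $w$ is local, $\|w_t-w_{t'}\|$ is at most a constant multiple of $|t-t'|$. Hence the function
\[
f(t)=\rho(w-w_t)
\]
is continuous, and $f(0)=0$. As $\|D(w-w_t)\|\leqslant2s$, Corollary \ref{gap} shows that $f$ takes no value in the non-empty interval $(4\kappa s,\delta)$. It follows that $f(1)\leqslant4\kappa s$.

Put $z=Dw$ and $z'=Dw_1$. Both are local. The first involves only the columns $1,\dots,m$, and the second only the columns $m+1,\dots,2m$. By the bound on $f(1)$ and by density, there is a local $u$ with
\[
\|u\|\leqslant5\kappa s\quad\text{and}\quad\|Du-(z-z')\|\leqslant s/8.
\]
The events
\[
B_v=\{u(v)\neq0\},\qquad C_y=\{z(y)\neq0\},\qquad C'_y=\{z'(y)\neq0\}
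\]
are cylinders of measure at most $5\kappa s$, and together they involve finitely many columns. We give them anchors by Proposition \ref{anchors}. Let $u_1$ be the restriction of $u$ to those $v$ for which $a_{B_v}$ lies in one of the first $m$ columns. Clearly $\|u_1\|\leqslant5\kappa s$.

Call $y\in W$ \emph{good} if $Du(y)=z(y)-z'(y)$, and if among the events $C_y$, $C'_y$ and $B_v$ for $v\in\st(y)$, all those that occur have the same anchor. We claim that $Du_1(y)=z(y)$ for every good $y$. This is clear if none of the events occurs. Otherwise there are two cases.
\begin{itemize}
\item The common anchor lies in the first $m$ columns. Then $C'_y$ does not occur, because its anchor would lie in $\dep(C'_y)$. So $z'(y)=0$. Moreover $u_1=u$ on $\st(y)$, and therefore $Du_1(y)=Du(y)=z(y)$.
\item The common anchor lies in another column. Then $C_y$ does not occur, so $z(y)=0$. Moreover $u_1$ vanishes on $\st(y)$.
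\end{itemize}
This proves the claim. Bounding the probability that $y$ is not good, we obtain
\[
\|z-Du_1\|\leqslant\frac s8+\#\bar W\cdot(N+2)^2\,\theta(5\kappa s)\,5\kappa s\leqslant\frac s4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Proposition \ref{lifting}. Assume (1), with $\kappa\geqslant1$, and let $w\in L(\Omega_G,V)$ be arbitrary.

Suppose that $0<\|Dw\|<s_0$. Choose a local $\tilde w$ so close to $w$ that $\|D\tilde w\|\leqslant s_0$ and $\|Dw-D\tilde w\|\leqslant\frac15\|Dw\|$. Proposition \ref{step}, applied to $\tilde w$, gives $u_1$ with
\[
\|u_1\|\leqslant6\kappa\|Dw\|\quad\text{and}\quad\|D(w-u_1)\|\leqslant\tfrac12\|Dw\|.
\]
We repeat this with $w-u_1$ in place of $w$, and so on, stopping if we reach $\ker D$. The resulting elements $u_i$ have norms summing to at most $12\kappa\|Dw\|$, and $w-\sum_iu_i\in\ker D$. Thus
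\begin{equation}\label{twelve}
\rho(w)\leqslant12\kappa\|Dw\|.
\end{equation}
This also holds when $Dw=0$. If $\|Dw\|\geqslant s_0$, then $\rho(w)\leqslant\#\bar V\leqslant(\#\bar V/s_0)\|Dw\|$. So $D$ is expanding over $\Omega_G$.
\end{proof}

The expansion constant obtained depends only on $\kappa$, $N$, $\#\bar V$ and $\#\bar W$. Moreover, \eqref{twelve} and Corollary \ref{gap} together give
\[
\rho(w)\leqslant(1+o(1))\,\kappa\|Dw\|\quad\text{as }\|Dw\|\to0,
\]
for every constant $\kappa>0$ in the isoperimetric inequality. By Proposition \ref{lifting}, no free action has an expansion constant larger than the reciprocal of the optimal $\kappa$. For cochains with sparse coboundary, the Bernoulli shift therefore attains the best possible constant.

\section{Isoperimetric inequalities and hyperbolicity}

To apply Theorem \ref{transfer} we need isoperimetric inequalities for the Hamming norm with arbitrary coefficients. The classical results, such as \cite{Lan,Min} for hyperbolic groups and \cite{Leu} for symmetric spaces, measure chains by their mass. We therefore include proofs.

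\subsection{Dimension one}

The ``only if'' part of the next statement is the one used in \cite{KN}, and goes back to \cite{Ger,KK}. The converse rests on the linear size of convex hulls; compare \cite{BE}.

\begin{proposition}\label{one}
Let $X$ be a finite connected simplicial complex. Then $\wX$ satisfies a linear isoperimetric inequality in dimension $1$ over $\A$ if and only if $\pi_1(X)$ is hyperbolic. In that case the constant can be chosen independently of $\A$.
\end{proposition}

\begin{proof}
Suppose that the inequality holds. A connected graph is hyperbolic if the lengths of its $18$-bi-Lipschitz embedded cycles are bounded \cite[Proposition 5.1]{HM}. Let $\gamma$ be such a cycle in the $1$-skeleton of $\wX$, of length $\ell\geqslant4$. Cut it into consecutive arcs $\alpha_1,\dots,\alpha_4$ of length at least $\lfloor\ell/4\rfloor$. Define $F\colon\wX\to\RR^2$ by $F(x)=(d(x,\alpha_1),d(x,\alpha_2))$ on vertices, and extend it affinely over simplices. The loop $F(\gamma)$ winds once around every point of the open square $(0,\lfloor\ell/4\rfloor/18)^2$. Take $0\neq a\in\A$. The image of the support of any filling of $a\gamma$ must cover this square, since $a\,F(\gamma)$ is homologically non-trivial in the complement of each of its points. Each triangle has image of area at most $1$. So the size of the filling is at least quadratic in $\ell$, and $\ell$ is bounded.

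Conversely, suppose that $\pi_1(X)$ is hyperbolic. Let $z$ be a $1$-cycle. We may assume that its support is a connected graph $T$. Fix a vertex $o$ of $T$, and a geodesic $\gamma_x$ from $o$ to each vertex $x$ of $T$. If $e$ is an edge of $T$ from $x$ to $y$, then $\gamma_x$ and $\gamma_y$ fellow-travel. So $\gamma_x+e-\gamma_y$ bounds an integral $2$-chain $h(e)$ supported in a uniform neighbourhood of $\gamma_x$. The chain $\sum_ez(e)h(e)$ has boundary $z$. It therefore suffices to show that $\bigcup_x\gamma_x$ has $O(|z|)$ vertices.

Let $o=x_0,\dots,x_m$ be an edge path through all the vertices of $T$ with $m\leqslant2|z|$, and put $r_i=d(o,x_i)$. Take Gromov products at $o$, so that $(x_{i-1}|x_i)\geqslant r_i-1$. By the chain inequality underlying visual metrics \cite[5.16]{Vai}, there is $\varepsilon>0$ depending only on $X$ such that
\[
e^{-\varepsilon(x_a|x_b)}\leqslant2\sum_{a<i\leqslant b}e^{-\varepsilon(x_{i-1}|x_i)}\quad\text{for all }a<b.
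\]
Fix an integer $\ell\geqslant0$, and give each index $i$ with $r_i\geqslant\ell$ the weight $e^{-\varepsilon(r_i-\ell)}\leqslant1$. Every maximal interval of such indices begins with an index of weight $1$. We can thus cut it into blocks of weight at most $2$, whose number is at most twice the weight of the interval. Within a block all Gromov products are at least $\ell-O(1)$. Hence the geodesics $\gamma_{x_i}$ of a block meet the sphere of radius $\ell$ about $o$ in a set of bounded diameter. The number of vertices of $\bigcup_x\gamma_x$ on this sphere is therefore
\[
O\Big(\sum_{i\,:\,r_i\geqslant\ell}e^{-\varepsilon(r_i-\ell)}\Big).
\]
Summing over $\ell$ gives $O(m+1)$, as required.
\end{proof}

\subsection{Higher dimensions}

We use property A in the form given by Higson--Roe \cite{HR}. For every $\varepsilon>0$ and every finite $F\subseteq G$, there are a finite set $K\subseteq G$ and probability vectors $\pi_g$ supported in $gK$ such that $\|\pi_g-\pi_{gf}\|_1\leqslant\varepsilon$ for all $g\in G$ and $f\in F$.

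Let $D$ be a convolution operator and let $\eta>0$. Label the point $gv$, where $v\in\bar V$, by $a(\pi_g)$. By Lemma \ref{coupling}, for suitable $\varepsilon$ and $F$ the labels define a random partition of $V$ into sets of diameter at most some $R$, such that each $\st(y)$ meets more than one part with probability at most $\eta$. Taking expectations, we obtain the following.

\begin{itemize}
\item[$(*)$] Every finitely supported $u$ is the sum of its restrictions $u_i$ to disjoint sets of diameter at most $R$, in such a way that at most $N\eta|u|$ rows $y$ are split.
\end{itemize}
As before, $y$ is split if $\st(y)$ meets the supports of two different $u_i$.

\begin{proof}[Proof of Theorem \ref{dehn}]
Let $D=\partial$ be the boundary operator on $(j+1)$-chains. The implication (2)$\Rightarrow$(1) is trivial. If (3) holds, then a cycle $z$ is reduced to zero in at most $|z|$ steps, each using boundedly many cells, which gives (1). Now assume (1), with constant $\kappa$.

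To prove (3), write $z=\partial u$ with $|u|\leqslant\kappa|z|$, and decompose $u$ as in $(*)$. We evaluate
\[
\sum_i\big(|z|-|z-\partial u_i|\big)
\]
one cell $y$ at a time. A cell that is not split contributes $1$ if it lies in $\supp z$, and $0$ otherwise. A split cell contributes at least $-N$. The sum is thus at least $|z|-(N+1)N\eta\kappa|z|$, which is positive for small $\eta$. So one of the $u_i$ shortens $z$.

To prove (2), it suffices by induction to treat dimension $j+1$. Let $u$ be a $(j+1)$-cycle, and decompose it as in $(*)$ with $\kappa N^2\eta\leqslant\frac12$. The chains $\partial u_i$ are supported on split cells, so $\sum_i|\partial u_i|\leqslant N^2\eta|u|$. Choose $u_i'$ with $\partial u_i'=\partial u_i$ and $|u_i'|\leqslant\kappa|\partial u_i|$. Then $u'=\sum_iu_i'$ is a cycle with $|u'|\leqslant|u|/2$.

Each $u_i-u_i'$ is a cycle with boundedly many cells. It is therefore a sum of boundedly many cycles with connected supports of bounded diameter. Since $\wX$ is contractible and its skeleta are cocompact, $u_i-u_i'$ bounds a chain with at most $M$ cells, for a constant $M$. There are at most $|u|$ non-zero pieces, so $u-u'$ bounds a chain with at most $M|u|$ cells. By induction on $|u|$, the cycle $u$ bounds a chain with at most $2M|u|$ cells.
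\end{proof}

The constants obtained for (2) depend on $\A$ only through $\kappa$.

\begin{proposition}\label{rank}
Let $X$ be as in Corollary \ref{symmetric}, and let $j\geqslant0$. Then $\wX$ satisfies a linear isoperimetric inequality in dimension $j$ over $\A$ if and only if $j\geqslant r$.
\end{proposition}

\begin{proof}
Suppose that $j<r$, and take a flat of dimension $j+1$. Deform a round sphere of radius $R$ in this flat to a simplicial cycle with $O(R^j)$ simplices, and multiply it by $0\neq a\in\A$. The nearest-point projection to the flat is $1$-Lipschitz. By the degree argument of Proposition \ref{one}, the projection of any filling covers a ball of radius $R-O(1)$. So the number of simplices in the filling is at least a positive multiple of $R^{j+1}$.

Suppose that $j\geqslant r$. By the Iwasawa decomposition, $\wX$ is a solvable Lie group with a left-invariant metric. Its Lie algebra is the orthogonal sum of an $r$-dimensional abelian subalgebra $\mathfrak a$ and the positive root spaces. Let $\varphi$ be right multiplication by $\exp(tH)$, where $H\in\mathfrak a$ lies in the open positive chamber and $t>0$. In left-invariant frames, $d\varphi$ is the identity on $\mathfrak a$ and multiplies the root space of $\alpha$ by $e^{-t\alpha(H)}$. So $\varphi$ has bounded displacement, and it multiplies $(j+1)$-volumes by at most $e^{-ct}$ for some $c>0$.

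Let $u$ be a $(j+1)$-chain with the fewest simplices among those with boundary $\partial u$, and let $K$ be the subcomplex spanned by its support. The Federer--Fleming deformation \cite[Section 10.3]{ECH} pushes $\varphi|_K$ into the $(j+1)$-skeleton, moving points a bounded distance and increasing volume by at most a constant factor. We then push the image off the interior of every $(j+1)$-simplex that it does not cover, and apply cellular approximation. The result is a cellular map $f\colon K\to\wX$ whose image lies in the union of the $j$-skeleton and $O(e^{-ct}|u|)$ simplices of dimension $j+1$. Fix $t$ so large that $|f_*u|\leqslant|u|/2$.

The displacement of $f$ is bounded independently of $u$, and $\wX$ is contractible and cocompact. So there is a chain homotopy $h$ with $\mathrm{id}-f_*=\partial h+h\partial$ that sends each simplex of $K$ to a chain in a uniformly bounded neighbourhood of it. The chain $f_*u+h\partial u$ has boundary $\partial u$. By minimality, $|u|\leqslant|u|/2+O(|\partial u|)$.
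\end{proof}

\subsection{Manifolds}

Let $X$ be a closed connected triangulated $n$-manifold. Poincar\'e duality gives a chain homotopy equivalence between the compactly supported cochain complex $C^{n-*}_{\mathrm{comp}}(\wX,\A)$ and the chain complex $C_*(\wX,\A)$. The maps and homotopies are given by integer matrices that are $G$-invariant up to the orientation character. In particular, they multiply the Hamming norm by at most a constant.

Such an equivalence preserves linear isoperimetric inequalities. Indeed, let $\phi$ and $\psi$ be the two maps, with $\psi\phi-\mathrm{id}=\partial h+h\partial$. If $z$ is a boundary and $u$ fills $\phi z$, then $\psi u-hz$ fills $z$. We conclude the following.
\begin{itemize}
\item[$(**)$] The coboundary operator on $k$-cochains satisfies a linear isoperimetric inequality if and only if $\wX$ satisfies one in dimension $n-k-1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
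By Proposition \ref{one} and $(**)$, the group $G$ is hyperbolic if and only if the coboundary operator on $(n-2)$-cochains satisfies a linear isoperimetric inequality. The three conditions are therefore equivalent by Theorem \ref{transfer}.

Suppose that $G$ is hyperbolic and $X$ is aspherical. Then $G$ has finite asymptotic dimension \cite{Roe}, and hence property A \cite{HR}. By Theorem \ref{dehn}, $\wX$ satisfies linear isoperimetric inequalities in all dimensions $j\geqslant1$. By $(**)$ and Theorem \ref{transfer}, the Bernoulli shift is a $k$-cocycle expander for all $k\leqslant n-2$. For these $k$ we also have
\[
H^k_{\mathrm{comp}}(\wX,\A)\cong H_{n-k}(\wX,\A)=0.
\]
So the coboundary operator on $(k-1)$-cochains, which is zero when $k=0$, resolves the one on $k$-cochains. By Corollary \ref{cosystole}, the Bernoulli shift is a $k$-cosystolic expander.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symmetric}]
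The first statement follows from Proposition \ref{rank}, $(**)$ and Theorem \ref{transfer}. Since $\wX$ is contractible, the second follows from Corollary \ref{cosystole} exactly as above.
\end{proof}

We end with two remarks on the scope of Theorem \ref{main}. First, as observed in \cite{KN}, an infinite $G$ admits no linear isoperimetric inequality in dimension $0$. By $(**)$ and Proposition \ref{lifting}, no essentially free action of such a group is an $(n-1)$-cocycle expander.

Second, the manifold has to be closed, although the theorem of \cite{KN} is stated for manifolds that may have boundary. The $5$-manifold $T^2\times D^3$ is homotopy equivalent to a $2$-complex. Hence there is an equivariant cochain homotopy $h$ such that $c=dhc+hdc$ for every $3$-cochain $c$. All its finite covers, and all p.m.p.\ actions of its fundamental group, are thus $3$-cocycle expanders with a common constant, while that group is $\ZZ^2$.

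\end{document}
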